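\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\odd}{\operatorname{odd}}

\begin{document}

\title{Signed circuit $k$-covers for all large multiples of six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fan conjectured that every coverable signed graph has a family of signed circuits covering each edge exactly six times. A multiplicity $k$ can work for all coverable signed graphs only if $6$ divides $k$. We prove that this divisibility condition is sufficient as soon as $k$ is logarithmically large: there is an absolute constant $C$ such that every coverable signed graph with at most $\nu$ vertex-disjoint unbalanced circuits has a signed circuit $k$-cover for every multiple $k$ of $6$ with $k\ge C\log_2(\nu+2)$. In particular, Fan's conjecture holds for all coverable signed graphs if negative multiplicities are allowed. The conjecture itself, which is the case $k=6$, remains open.
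\end{abstract}

\section{Introduction}

All graphs are finite, and loops and parallel edges are allowed. A \emph{signed graph} is a graph $G$ in which each edge $e$ has a sign $\sigma(e)\in\{1,-1\}$. A \emph{circuit} is a connected $2$-regular subgraph. It is \emph{balanced} if the product of its signs is $1$, and \emph{unbalanced} otherwise. A \emph{barbell} consists of two unbalanced circuits with exactly one common vertex, or of two vertex-disjoint unbalanced circuits and a path that joins them and is internally disjoint from them. Balanced circuits and barbells are the \emph{signed circuits}; they are the circuits of the signed-graphic matroid \cite{Zas}. We call $G$ \emph{coverable} if each edge lies in a signed circuit. A \emph{signed circuit $k$-cover} is a family of signed circuits, repetitions allowed, in which each edge occurs exactly $k$ times.

For ordinary bridgeless graphs, circuit $4$-covers were constructed by Bermond, Jackson and Jaeger \cite{BJJ} and circuit $6$-covers by Fan \cite{Fan92}. A proof of the cycle double cover conjecture was announced by OpenAI in 2026; see \cite{Oum}. For signed graphs no $k\le5$ works in general, and Fan proposed the following in 2018 (see \cite{LLMZ}).

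\begin{conjecture}[Fan]\label{conj}
Every coverable signed graph has a signed circuit $6$-cover.
\end{conjecture}

Bao, Chen and Fan \cite{BCF} proved the conjecture for signed eulerian graphs, and Chen and Fan \cite{CF} proved it when all bridgeless blocks are eulerian. Lu, Luo, Miao and Zhang \cite{LLMZ} proved it for signed $K_4$-minor-free graphs. Our result places no restriction on the graph, and lets the multiplicity grow slowly instead. Let $\nu(G)$ be the largest number of vertex-disjoint unbalanced circuits in $G$.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that every coverable signed graph $G$ has a signed circuit $k$-cover for every multiple $k$ of $6$ with $k\ge C\log_2(\nu(G)+2)$.
\end{theorem}

Since $\nu(G)\le|V(G)|$, the threshold is $O(\log n)$ for graphs on $n\ge2$ vertices. Subtracting a $k$-cover from a $(k+6)$-cover gives the lattice form of Conjecture~\ref{conj}. Relaxations of this kind go back to Seymour's work on the Fulkerson conjecture \cite{Sey79}.

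\begin{corollary}
The signed circuits of a coverable signed graph can be given integer weights, possibly negative, so that the circuits through each edge have total weight $6$.
\end{corollary}

The number $6$ cannot be improved in either statement. Consider a $2$-circuit whose vertices have degree $3$. If it is balanced, signed circuits can meet it in three ways, and a $k$-cover uses each way $k/2$ times. If it is unbalanced, there are four ways, each used $k/3$ times. So a graph containing both configurations has a $k$-cover only if $6\mid k$; this is the example behind the tightness remark in \cite{LLMZ}.

Theorem~\ref{main} falls short of Conjecture~\ref{conj}. Its substance is the case $k\equiv6\pmod{12}$. For multiples of $12$ it is enough to cover the graph by certain trails and to take each of them twice, which disposes of their self-intersections (Lemma~\ref{twelve}). For odd multiples of $6$ the self-intersections leave unbalanced circuits with no partner. We work modulo $4$, pair these circuits with logarithmic congestion, and remove the last error term by a structural argument. The logarithm enters only through Lemma~\ref{positive}; a constant bound there would give a constant threshold.

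Section~\ref{prelim} collects notation and known results. Section~\ref{flows} reduces the theorem to a problem modulo $4$. Section~\ref{link} shows how to pair unbalanced circuits, and Section~\ref{proof} completes the proof.

\section{Preliminaries}\label{prelim}

We often identify a subgraph with its edge set. For edge sets $F$ and $F'$, we write $F+F'$ for their symmetric difference, $\chi(F)$ for the characteristic vector of $F$, and $\odd(F)$ for the set of vertices of odd degree in $F$. The all-ones vector is $\one$. A \emph{$T$-join} is an edge set $F$ with $\odd(F)=T$. It exists if and only if $T$ meets each component in an even number of vertices. A \emph{cycle} is an edge set $X$ with $\odd(X)=\emptyset$. A cycle or trail is \emph{positive} or \emph{negative} according to the product of its signs. A graph is \emph{$2$-connected} if it is connected, has at least two edges, and has no loop and no cut vertex.

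A signed graph is \emph{balanced} if all its circuits are balanced. Equivalently, all its edges can be made positive by \emph{switchings}, each of which changes the signs of the non-loop edges at a vertex. Let $\epsilon(G)$ be the least number of edges whose deletion makes $G$ balanced.

An \emph{orientation} assigns $\tau(h)\in\{1,-1\}$ to each half-edge $h$, so that $\tau(h)\tau(h')=-\sigma(e)$ for the two halves of each edge $e$. The \emph{boundary} at $v$ of a function $f$ on the edges is the sum of $\tau(h)f(e_h)$ over the half-edges $h$ at $v$, where $e_h$ is the edge containing $h$. A \emph{flow} has boundary zero everywhere.

The signed circuits are the minimal nonempty supports of $\Z_3$-flows \cite{Zas}. Two edges of a coverable graph are \emph{in series} if every signed circuit contains both or neither. This happens exactly when their values are proportional on the space of $\Z_3$-flows, and exactly when deleting both edges increases the number of balanced components. The equivalence classes are the \emph{series classes}.

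\begin{theorem}[Fan \cite{Fan92}]\label{fan}
Every bridgeless graph has ten cycles that cover each edge exactly six times.
\end{theorem}

\begin{theorem}[\cite{DLLLZZ,CLLZ}]\label{twoflows}
Every coverable signed graph has two $\Z_3$-flows whose supports together contain all edges.
\end{theorem}

Indeed, by DeVos et al.\ \cite[Theorem 1.3]{DLLLZZ}, each component has a nowhere-zero $\Z_2\times\Z_3$-flow whose first coordinate is supported on a positive cycle. By Cheng et al.\ \cite{CLLZ} (see \cite[Lemma 3.1]{DLLLZZ}), this cycle lies in the support of an integer flow with values in $\{0,\pm1,\pm2\}$, which we reduce modulo $3$.

The next statement is a special case of Seymour's max-flow min-cut theorem for binary clutters.

\begin{theorem}[Seymour \cite{Sey77}]\label{seymour}
If $\epsilon(G)\ge2$, then $G$ contains two edge-disjoint unbalanced circuits, or a subdivision of $K_4$ whose four subdivided triangles are unbalanced.
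\end{theorem}

\begin{observation}\label{decomp}
Every cycle is an edge-disjoint union of signed circuits that are themselves positive cycles, and of pairwise vertex-disjoint unbalanced circuits.
\end{observation}

\begin{proof}
Remove balanced circuits and barbells with no connecting path for as long as possible, and decompose the rest into circuits. These are unbalanced, and no two share exactly one vertex. If two shared more, their union would contain three internally disjoint paths with the same ends, and hence a balanced circuit.
\end{proof}

\begin{definition}
The \emph{load} of a family $\mathcal F$ of signed circuits is $\sum_{Z\in\mathcal F}\chi(Z)$. A vector $x\in\Z^{E(G)}$ is \emph{$c$-realizable} if it is congruent modulo $4$ to a load whose entries are at most $c$.
\end{definition}

If $x$ is $c$-realizable and $x'$ is $c'$-realizable, then $x+x'$ is $(c+c')$-realizable and $-x$ is $3c$-realizable. A realizable vector is constant modulo $4$ on each series class.

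\section{Covers from $\Z_3$-flows}\label{flows}

A \emph{pseudo-circuit} is a positive closed trail, or a union $K\cup W\cup K'$ in which $K$ and $K'$ are vertex-disjoint negative closed trails and $W$ is a trail from $K$ to $K'$ with no internal vertex in $K\cup K'$. The proof of the first lemma adapts the Kempe chain proof of K\H{o}nig's edge-colouring theorem.

\begin{lemma}\label{pseudo}
If $G$ has a nowhere-zero $\Z_3$-flow, then some family of pseudo-circuits covers each edge of $G$ exactly twice.
\end{lemma}

\begin{proof}
Assume that $G$ is connected and oriented so that the flow is $1$ on every edge. Put
\[
R=\{(0,1,-1),\,(-1,0,1),\,(1,-1,0)\}.
\]
A \emph{colouring} is a map $g=(g_1,g_2,g_3):E(G)\to R$. \emph{Class $i$} is the support of $g_i$, so each edge is in two classes. Let $a_i\in\Z^3$ have $2$ in position $i$ and $-1$ elsewhere. To \emph{flip} a subset $Y$ of class $i$ is to replace $g(e)$ by $g(e)-g_i(e)a_i$ for all $e\in Y$. This exchanges the two elements of $R$ with nonzero $i$th coordinate.

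Order the vertices as $v_1,\dots,v_n$, and choose at each $v_j$ with $j<n$ a half-edge, its \emph{exit}, whose edge leads to a later vertex. For a vertex $v$ with an exit, let $\tau_v$ be the value of $\tau$ on the exit, and let $b(v)$ be the sum of $\tau(h)g(e_h)$ over the other half-edges at $v$. The values $\tau(h)$ in this sum add up to $-\tau_v$ modulo $3$. Modulo $3$, the elements of $R$ differ by multiples of $(1,1,1)$. Consequently, if all coordinates of $b(v)$ lie in $[-2,2]$, then $b(v)\in-\tau_vR$ or $b(v)\in2\tau_vR$.

We declare the vertices \emph{regular} or \emph{special} in order. A colouring is \emph{valid} at a regular vertex $v$ if its boundary at $v$ is zero, and at a special vertex $v$ if $b(v)\in2\tau_vR$. Declare $v=v_j$ regular if some colouring valid at $v_1,\dots,v_{j-1}$ has $b(v)\in-\tau_vR$. The exit edge can then be recoloured to make the colouring valid at $v$. Otherwise declare $v$ special.

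Let $\Gamma_j$ consist of $v_1,\dots,v_j$ and their incident edges, with the following half-edges detached from their vertices and called \emph{loose}: those at later vertices, the exits of special vertices, and the exit of $v_j$. We prove by induction:

\begin{quote}
$(*)$ If $v=v_j$ is special, then some colouring is valid at $v_1,\dots,v_j$. For every such colouring and every $i$ with $b_i(v)\ne0$, the component $K$ of class $i$ in $\Gamma_j$ that contains $v$ has no loose half-edge, and $g_i$ has boundary zero at every other vertex of $K$.
\end{quote}

Take a colouring valid at $v_1,\dots,v_{j-1}$ that minimizes the Euclidean norm of $b=b(v)$. Let $K$ be the component of class $i$ in $\Gamma_j$ containing $v$. By induction, the components described in $(*)$ for earlier special vertices do not contain $v$. Hence $g_i$ has boundary zero on $V(K)\setminus\{v\}$.

At each vertex of $K$ other than $v$, pair the half-edges contributing $1$ to the boundary of $g_i$ with those contributing $-1$. This decomposes $K$ into trails, each contributing $0$, $\pm1$ or $\pm2$ to $b_i$. Flipping a union of these trails with total contribution $s$ preserves validity at the earlier vertices, and replaces $b$ by $b-sa_i$. Since
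\begin{equation}\label{norm}
\|b-sa_i\|^2=\|b\|^2-6s(b_i-s),
\end{equation}
minimality gives $|b_i|\le2$ for all $i$.

If $v$ is special, it follows that $b\in2\tau_vR$, and that every colouring valid at $v_1,\dots,v_j$ is a minimizer. Suppose that $b_i=2$, the case $b_i=-2$ being symmetric, and that $K$ has a loose half-edge. Two trails meeting at a vertex other than $v$ can be spliced by changing the pairing there. As $K$ is connected, we can thus arrange that one trail runs from $v$ to a loose end. It contributes $\pm1$. The total is $2$, so one or two trails have total contribution $s=1$. This contradicts minimality by \eqref{norm}, and proves $(*)$.

It remains to deal with the last vertex. If $v_1,\dots,v_{n-1}$ are all regular, apply the same minimization to the full boundary at $v_n$. Its coordinates are even, congruent modulo $3$, of absolute value at most $2$, and have sum zero. So they vanish, and we call $v_n$ regular. Otherwise, let $w=v_j$ be the first special vertex and let $wz$ be its exit edge. The graph $G-\{v_1,\dots,v_j\}$ is connected. On reaching $w$, reorder the remaining vertices and choose their exits anew, so that $z$ is last and its exit is the other half of $wz$. This edge is unconstrained at $w$, so the argument above applies to $z$ as well.

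We now have a colouring valid at every vertex. Let $w$ be special, with exit edge $e$ and $b(w)=2\tau_wr$. If $r\ne g(e)$, choose $i$ with $r_i\ne0$ and $g_i(e)\ne0$, and flip the whole component $K$ given by $(*)$. This changes $r$ to $g(e)$. It changes no other $b(v)$ with $v$ special, no boundary at a regular vertex, and no exit edge of a special vertex. So we may assume that $b_i(w)\ne0$ exactly when the exit edge of $w$ is in class $i$.

Detach the exits of all special vertices, and consider class $i$. Each special $w$ with $b_i(w)\ne0$ has its own component $K_w$. It is eulerian, and it is negative because the boundaries of $g_i$ on it sum to $\pm2$. On the rest of the class $g_i$ has boundary zero. The rest therefore decomposes into positive closed trails and trails $W$ joining the exits of two such vertices $w,w'$. Each $K_w\cup W\cup K_{w'}$ is a pseudo-circuit, and the three classes give the required family.
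\end{proof}

\begin{lemma}\label{twelve}
Let $G$ be coverable.
\begin{itemize}
\item[\rm(1)] If $G$ has maximum degree at most $3$, or if $\nu(G)\le1$, then $G$ has a signed circuit $6$-cover.
\item[\rm(2)] In all cases, $G$ has a signed circuit $12$-cover.
\end{itemize}
\end{lemma}

\begin{proof}
We average over flows, as in \cite{BJJ,Fan92}. For $f,f'$ as in Theorem~\ref{twoflows}, each edge lies in exactly three of the supports of $f$, $f'$, $f+f'$ and $f-f'$. By Lemma~\ref{pseudo}, some family of pseudo-circuits covers each edge six times. If the maximum degree is at most $3$, every pseudo-circuit is a signed circuit. If $\nu(G)\le1$, every pseudo-circuit is a positive closed trail, and decomposes into signed circuits by Observation~\ref{decomp}. This proves (1).

For (2), we show by induction on the number of edges that every pseudo-circuit has a signed circuit $2$-cover. Start a positive closed trail in the middle of an edge, and start $K$ and $K'$ at the ends of $W$. If one of these trails has a proper closed segment that is positive, remove that segment and apply induction to both parts. So assume that all proper closed segments are negative. Then no vertex is visited three times, and the closed trails $K,K'$ do not revisit their starting vertices.

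Suppose that a trail visits $u,v,u,v$ in this order, with segments $A,B,A'$ between the visits. Then $A\cup A'$ is a positive closed trail. We can remove it, traverse $B$ backwards, and apply induction. So the closed segments are nested or disjoint.

Split each twice-visited vertex into two vertices, one holding the two ends of its closed segment, and join them by a new positive edge. The new edges are bridges. The resulting graph $G^*$ has maximum degree at most $3$, its circuits are vertex-disjoint, and a circuit incident with $j$ bridges has sign $(-1)^j$. Such a circuit, together with its bridges, has a nowhere-zero $\Z_3$-valued function with boundary zero on the circuit: make each of the $j$ vertices a source or a sink. The same is true of the edges at a vertex lying on no circuit. Multiplying these functions by $\pm1$ so that they agree on the bridges, we obtain a nowhere-zero $\Z_3$-flow on $G^*$.

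By Lemma~\ref{pseudo}, $G^*$ has a signed circuit $2$-cover. A signed circuit containing both ends of a new edge contains that edge. Hence contracting the new edges gives the required $2$-cover.
\end{proof}

The next lemma lets us adjust multiplicities. For ordinary graphs a result of the same kind is due to DeVos, Johnson and Seymour \cite{DJS}.

\begin{lemma}\label{removable}
The series classes of a coverable signed graph $G$ can be coloured with $15$ colours so that $G-F$ is coverable whenever $F$ is a union of classes of one colour.
\end{lemma}

\begin{proof}
Let $S$ contain one edge from each series class. View each edge as a linear form on the space of $\Z_3$-flows. The forms in $S$ are nonzero and pairwise non-proportional. We first show that
\begin{equation}\label{density}
|X|\le3\operatorname{rank}(X)\qquad\text{for all }X\subseteq S.
\end{equation}
The flow space is the kernel of a matrix with at most two nonzero entries in each column. Eliminating a variable preserves this property: we delete the single row containing it, or replace the two rows containing it by the combination that cancels it. So the projection of the flow space to $X$ is the kernel of such a matrix. Each nonzero row has at least three nonzero entries, so there are at most $2|X|/3$ nonzero rows. This gives \eqref{density}.

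By Edmonds' matroid partition theorem \cite{Edm}, $S$ is the union of three disjoint independent sets. Let $I$ be one of them. For each $p\in S\setminus I$ in the span of $I$, let $S_p\subseteq I$ be the support of its expression; thus $|S_p|\ge2$. By \eqref{density}, any $t$ of the sets $S_p$ have at least $t/2$ elements in their union. By Hall's theorem we can choose an element from each $S_p$, with no element chosen more than twice. Draw an arc from the chosen element to another element of $S_p$.

This graph on $I$ has outdegrees at most $2$, so it is $5$-colourable. In a proper colouring no $S_p$ is monochromatic. Hence a monochromatic set $I'\subseteq I$ spans no other element of $S$. For every edge $e$ outside the series classes of $I'$, some flow therefore vanishes on those classes but not on $e$. Its support contains a signed circuit through $e$.
\end{proof}

\begin{lemma}\label{reduce}
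Let $G$ be coverable.
\begin{itemize}
\item[\rm(1)] If $2\cdot\one$ is $c$-realizable, where $c$ is an integer, then $G$ has a signed circuit $k$-cover for every multiple $k$ of $6$ with $k\ge180c+6$.
\item[\rm(2)] If $G$ has maximum degree at most $3$ and $F$ is a union of series classes, then $2\chi(F)$ is $180$-realizable.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{twelve} we may assume that $k\equiv6\pmod{12}$. Let $x=2\cdot\one+4u$ be a load with entries at most $c$. Then $0\le u\le c$, and $u$ is constant on series classes. Apply Lemma~\ref{removable} to its level sets to write $u=\sum_{j=1}^{15c}\chi(F_j)$, with every $G-F_j$ coverable. Then
\[
k\cdot\one=3x+\sum_{j=1}^{15c}12\chi(E(G)\setminus F_j)+(k-6-180c)\cdot\one,
\]
and every term is a load, by Lemma~\ref{twelve}.

(2) Split $F$ into $15$ sets $F_j$ with $G-F_j$ coverable. The $6$-covers of $G$ and $G-F_j$ together have load $2\chi(F_j)$ modulo $4$.
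\end{proof}

\section{Pairing unbalanced circuits}\label{link}

A circuit $Z$ \emph{threads} a circuit $L$ if the subgraph $Z\cap L$ is a path with at least one edge.

\begin{lemma}\label{necklace}
Suppose that $Z$ threads the vertex-disjoint unbalanced circuits $L_1,\dots,L_t$, where $t\ge2$ is even. Then $\sum_i\chi(L_i)$ is congruent modulo $4$ to a load that is $5$ on each $L_i$, is $4$ on the other edges of $Z$, and is $0$ elsewhere.
\end{lemma}

\begin{proof}
Number the $L_i$ cyclically along $Z$, and let $P_i$ be the path of $Z$ from $L_i$ to $L_{i+1}$. Replacing $Z$ by $Z+L_1$ if necessary, assume that $Z$ is balanced. Then so is the circuit $Z'=Z+L_1+\dots+L_t$. Take $Z$ and $Z'$ once, and each barbell $L_i\cup P_i\cup L_{i+1}$ twice.
\end{proof}

\begin{lemma}\label{thread}
Let $\mathcal L$ be a set of at least two vertex-disjoint circuits in a $2$-connected graph $K$. There is a family $\mathcal Z$ of circuits of $K$ such that each member of $\mathcal Z$ threads at least two members of $\mathcal L$, each member of $\mathcal L$ is threaded by a member of $\mathcal Z$, and each edge outside $\bigcup\mathcal L$ lies in at most six members of $\mathcal Z$.
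\end{lemma}

\begin{proof}
We use induction on $|E(K)|$. Suppose first that some $L\in\mathcal L$ has at least three edges. Choose $e=xy\in L$, incident with a vertex of degree $2$ if possible. If $K/e$ is $2$-connected, apply induction to it. Each circuit obtained lifts to a circuit of $K$, by adding $e$ if necessary, and threading is preserved.

Otherwise every vertex of $L$ has degree at least $3$. Let $K_1$ consist of $e$, the component of $K-\{x,y\}$ containing $L-\{x,y\}$, and the edges from that component to $x$ and $y$. Let $K_2$ consist of $L$ and all edges outside $K_1$. Both graphs are $2$-connected and have fewer edges than $K$. They share only the edges of $L$, and each other member of $\mathcal L$ lies in one of them. Apply induction to each $K_j$ that contains a member of $\mathcal L$ other than $L$, and combine the families.

Now suppose that all members of $\mathcal L$ have two edges. Delete one edge from each, and let $T$ be the set of their remaining edges. The resulting graph $K'$ is $2$-connected. By Tutte \cite{Tutte}, any element of a connected matroid can be deleted or contracted so as to preserve connectivity. Hence there is $A\subseteq E(K')\setminus T$ such that deleting $A$ and contracting all other edges outside $T$ leaves a connected matroid on $T$.

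As $|T|\ge2$, this matroid has no loop and no coloop. So in $K'-A$ every edge of $T$ lies in a circuit, and no circuit has exactly one edge in $T$. Apply Theorem~\ref{fan} to $K'-A$ with its bridges removed, decompose the ten cycles into circuits, and keep those that contain an edge of $T$.
\end{proof}

An \emph{attachment} of a circuit $L$ in a graph $K$ is a half-edge at a vertex of $L$ whose edge is in $K$ but not in $L$.

\begin{lemma}\label{sparse}
Any $m\ge1$ vertex-disjoint circuits in a $2$-connected graph lie in a $2$-connected subgraph in which they have at most $6m$ attachments in total.
\end{lemma}

\begin{proof}
Start with one of the given circuits. We maintain a $2$-connected subgraph $K$ such that each given circuit lies in $K$ or meets it in at most one vertex. Call circuits of the second kind \emph{pending}.

While some circuit is pending, there is an ear of $K$ containing an edge of a pending circuit. Choose such an ear $P$ with as few edges outside the given circuits as possible. Then $P$ meets each pending circuit $L$ in a subpath, a single vertex or not at all. Otherwise we could replace the part of $P$ between its first and last vertices on $L$ by an arc of $L$ with no internal vertex in $K$. Add $P$ to $K$, and then add every pending circuit that now meets $K$ in at least two vertices.

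At most $m$ ears are added, and their ends account for at most $2m$ attachments. Any other attachment of a circuit $L$ arises in a step in which $L$ is pending and $|V(L)\cap V(K)|$ increases. There are at most two such steps for $L$, and each creates at most two attachments.
\end{proof}

\begin{lemma}\label{positive}
Let $G$ be a $2$-connected signed graph, possibly with one negative loop added. For every positive cycle $X$ of $G$, the vector $\chi(X)$ is $O(\log(\nu(G)+2))$-realizable.
\end{lemma}

\begin{proof}
By Observation~\ref{decomp}, we may assume that $X$ consists of $m\le\nu(G)$ vertex-disjoint unbalanced circuits, with $m$ even.

Suppose that one of them is a loop $\ell$ at $v$, and let $L$ be another. Take paths $P_1,P_2$ from $v$ to distinct vertices of $L$, meeting only at $v$ and internally disjoint from $L$. With the two arcs of $L$ they form a balanced circuit $Z$ and an unbalanced circuit $Z'$. For the barbells $B_i=\ell\cup P_i\cup L$ we have
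\[
3\chi(L\cup\ell)=2\chi(B_1)+2\chi(B_2)-\chi(Z)-\chi(Z'\cup\ell).
\]
So $\chi(L\cup\ell)$ is $O(1)$-realizable, and we may assume that $X$ has no loop.

Let $m\ge2$, and take the subgraph $K$ of Lemma~\ref{sparse}. The set $\mathcal L$ of circuits of $X$ with at most $12$ attachments in $K$ has more than $m/2$ members. Apply Lemma~\ref{thread} to $K$ and $\mathcal L$. A member of $\mathcal Z$ that meets $L\in\mathcal L$ uses at least two attachments of $L$. So at most $36$ members of $\mathcal Z$ meet $L$, and every edge lies in at most $36$ members of $\mathcal Z$.

Go through the members $Z$ of $\mathcal Z$ in turn. Assign to $Z$ a largest even set of members of $\mathcal L$ that it threads and that are not yet assigned. In the end each $Z$ threads at most one unassigned circuit, and hence at least one assigned circuit. Each unassigned circuit is threaded by some $Z$, so there are at most $36$ times as many unassigned circuits as assigned ones. Thus at least $m/74$ circuits are assigned.

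By Lemma~\ref{necklace}, the sum of their characteristic vectors is $(4\cdot36+5)$-realizable. An even number of circuits remain. Repeating the procedure $O(\log m)$ times exhausts them.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Fix $\nu$, put $\Lambda=\log_2(\nu+2)$, and let $k\ge C\Lambda$ be a multiple of $6$, where $C$ is a large constant. Suppose that $G$ is a coverable signed graph with $\nu(G)\le\nu$ and no signed circuit $k$-cover, and that $E=E(G)$ is as small as possible. We may assume that $G$ is connected. By Lemma~\ref{twelve}, $\nu(G)\ge2$.

From now on, \emph{realizable} means $O(\Lambda)$-realizable. Each argument below combines a bounded number of realizable vectors, so the implied constants are absolute and do not depend on $C$. By Lemma~\ref{reduce}(1), we reach a contradiction for large $C$ once we show that $2\cdot\one$ is realizable.

\subsection{Properties of a smallest counterexample}

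Let $G^\circ$ be $G$ without its loops. The first reduction is the one used in \cite{LLMZ}.

\begin{claim}\label{c:two}
The graph $G^\circ$ is $2$-connected, all loops are negative, and no two loops share a vertex.
\end{claim}

\begin{proof}
Suppose that $G$ is the union of edge-disjoint connected subgraphs $H_1,H_2$, each with an edge, that share exactly one vertex $x$. If one is balanced, then every signed circuit lies in $H_1$ or in $H_2$. Both are then coverable, and their $k$-covers combine. So both are unbalanced.

Suppose that each has at least two edges, and add a negative loop at $x$ to each. The two new graphs are coverable and have fewer edges than $G$. Neither has more than $\nu$ disjoint unbalanced circuits, since an unbalanced circuit on the other side can replace the new loop. In their $k$-covers, match the $k$ barbells through one new loop with those through the other. Deleting the new loops and joining matched pairs gives a $k$-cover of $G$, a contradiction.

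Hence in every such decomposition one side is a single negative loop. As $\nu(G)\ge2$, there are at least two vertices. The claim follows unless $G^\circ$ is a single edge, in which case $G$ is itself a barbell.
\end{proof}

\begin{claim}\label{c:loops}
We may assume that $G$ has at most one loop.
\end{claim}

\begin{proof}
Suppose that $\ell_1,\ell_2$ are loops, and let $L$ be an unbalanced circuit of $G^\circ$. Take disjoint paths $P_1,P_2$, possibly trivial, from the vertices of these loops to $L$. Let $B_i=\ell_i\cup P_i\cup L$, and let $B_3,B_4$ be the barbells joining $\ell_1$ to $\ell_2$ through $P_1$, $P_2$ and the two arcs of $L$. Then
\[
3\chi(L)=2\chi(B_1)+2\chi(B_2)-\chi(B_3)-\chi(B_4).
\]
So $\chi(L)$ is realizable. With Lemma~\ref{positive}, it follows that $\chi(X)$ is realizable for every cycle $X$ of $G^\circ$.

Add to $G^\circ$ a new vertex joined to each vertex that carries a loop. Apply Theorem~\ref{fan} and decompose the ten cycles into circuits. Each circuit through the new vertex corresponds to a barbell of $G$ between two loops. What remains of each cycle is a cycle of $G^\circ$. Hence $6\cdot\one$, and so $2\cdot\one$, is realizable.
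\end{proof}

Lemma~\ref{positive} now applies to $G$. Call $F\subseteq E$ \emph{good} if $2\chi(F)$ is realizable. We must show that $E$ is good. Signed circuits and positive cycles are good, and so is a sum of boundedly many good sets. If $X$ and $Y$ are positive cycles, then $X\cap Y$ is good, because
\[
2\chi(X\cap Y)=\chi(X)+\chi(Y)-\chi(X+Y).
\]

\begin{claim}\label{c:barbell}
Let $Q,Q'$ be edge-disjoint unbalanced circuits. Every edge set $P$ that is edge-disjoint from $Q\cup Q'$ and has $\odd(P)\subseteq V(Q)\cup V(Q')$ is good.
\end{claim}

\begin{proof}
If $Q$ and $Q'$ are vertex-disjoint, a shortest path $P_0$ between them is good, as it is the sum of a barbell and the positive cycle $Q+Q'$. Replacing $P$ by $P+P_0$ if necessary, we may in all cases choose $A\subseteq Q\cup Q'$ with $\odd(A)=\odd(P)$. Replacing $A$ by $A+Q$ if necessary, we may assume that the cycle $Y=P+A$ is positive. Then $Y$ and $A=Y\cap(Q+Q')$ are good, and hence so is $P$.
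\end{proof}

\begin{claim}\label{c:error}
For every unbalanced circuit $Q$ there is a cycle $X$ such that $E+(X\cap Q)$ is good.
\end{claim}

\begin{proof}
Let $X_1,\dots,X_{10}$ be given by Theorem~\ref{fan}. They cover the negative edges an even number of times in total. So the number of negative $X_i$ is even, say $2s$. For a negative $X_i$, the cycle $X_i+Q$ is positive, and
\[
\chi(X_i)=\chi(X_i+Q)-\chi(Q)+2\chi(X_i\cap Q).
\]
Sum over all $i$ and apply Lemma~\ref{positive}. The claim holds for the sum $X$ of the negative $X_i$ and $s$ copies of $Q$.
\end{proof}

\begin{claim}\label{c:frustrated}
We may assume that $\epsilon(G-E(Q))\le1$ for every unbalanced circuit $Q$.
\end{claim}

\begin{proof}
Suppose that $G'=G-E(Q)$ has $\epsilon(G')\ge2$. Let $K\subseteq G'$ be one of the two configurations of Theorem~\ref{seymour}.

We first show that $Q$ is good. If $K$ consists of edge-disjoint unbalanced circuits $Q_1,Q_2$, then $Q=(Q+Q_1)\cap(Q+Q_2)$ is good. Otherwise $K$ is a subdivided $K_4$, with branch vertices $a_1,\dots,a_4$ and branches $R_{ij}$. Each branch is the intersection of two subdivided triangles $\Delta,\Delta'$, so
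\[
R_{ij}+Q=(\Delta+Q)\cap(\Delta'+Q)
\]
is good. Take a shortest path $P_0$, possibly trivial, from $Q$ to $K$, ending at $z\in V(R_{12})$, say. For $i=1,2$, the sum of $P_0$ and the part of $R_{12}$ from $z$ to $a_i$ is good, by Claim~\ref{c:barbell} for $Q$ and the triangle $a_ia_3a_4$. Hence $R_{12}$ is good. So is $Q$, and so is every branch.

It follows that all cycles are good. Thus, for an even vertex set $T$, either all $T$-joins are good or none is; in the first case call $T$ good. Take $X$ from Claim~\ref{c:error}. It suffices to show that $T=\odd(X\cap Q)=\odd(X\setminus Q)$ is good. This set lies in $V(Q)$ and meets each component of $G'$ evenly.

Let $T_0$ be the part of $T$ in components of $G'$ that miss $K$. It is good by Claim~\ref{c:barbell}. Choose a forest $\Phi\subseteq G'-E(K)$ joining each vertex of the other components to exactly one vertex of $K$, its \emph{root}.

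Suppose that $K=Q_1\cup Q_2$. Partition $T\setminus T_0$ into $T_1,T_2$ so that the vertices of $T_i$ have their roots on $Q_i$. An even subset of $T_i$ has a join in $\Phi\cup Q_i$, and is good by Claim~\ref{c:barbell} for $Q$ and $Q_{3-i}$. So we are done unless $|T_1|$ and $|T_2|$ are odd. In that case $Q_1$ and $Q_2$ lie in one component of $G'$, and it suffices to treat one pair $\{w_1,w_2\}$ with $w_i\in T_i$. Let $P$ be a shortest path in $G'$ from $Q_1$ to $Q_2$, with ends $z_1,z_2$. By Claim~\ref{c:barbell}, $\{z_1,z_2\}$ is good. So is $\{w_i\}+\{z_{3-i}\}$, which has a join in $\Phi\cup Q_i\cup P$. These three sets sum to $\{w_1,w_2\}$.

Suppose that $K$ is a subdivided $K_4$. Partition $T\setminus T_0$ into six sets $T_{ij}$ with roots on $R_{ij}$. One of $T_{ij}$ and $T_{ij}+\{a_i\}$ is even and has a join in $\Phi\cup R_{ij}$. That set is good, by Claim~\ref{c:barbell} for $Q$ and the triangle containing $a_i$ but not $a_j$. What remains of $T$ is an even set of branch vertices, which is good because the branches are good.
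\end{proof}

\subsection{The final step}

Fix vertex-disjoint unbalanced circuits $Q_1,Q_2$. Call the components of $G-E(Q_1\cup Q_2)$, including isolated vertices, \emph{regions}. In each region $D$ meeting both circuits, choose a shortest path $r_D$ from $Q_1$ to $Q_2$, called a \emph{rung}. There is at least one rung. The union $H$ of $Q_1$, $Q_2$ and the rungs is coverable and has maximum degree $3$. The ends of the rungs divide each $Q_i$ into \emph{segments}.

\begin{claim}\label{c:segments}
There is a union $F_0$ of segments of $Q_1$ such that $E+F_0$ is good.
\end{claim}

\begin{proof}
Let $F=X\cap Q_1$ be given by Claim~\ref{c:error}. Since $X$ is a cycle, a region containing an odd number of vertices of $\odd(F)$ meets $Q_2$, and so has a rung. The number of such regions is even. Choose $F_0\subseteq Q_1$ so that $\odd(F_0)$ consists of the ends of their rungs on $Q_1$.

Then $\odd(F+F_0)$ meets each region evenly. So $F+F_0$ extends to a cycle $Y$ by adding edges of regions. Replacing $F_0$ by $F_0+Q_1$ if necessary, we may assume that $Y$ is positive. Hence $F+F_0=Y\cap(Q_1+Q_2)$ is good.
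\end{proof}

It remains to show that $F_0$ is good. Since $E+F_0$ is good, $F_0$ is a union of series classes of $G$.

Call $e\in Q_i$ \emph{essential} if $G-E(Q_{3-i})-e$ is balanced. By Claim~\ref{c:frustrated}, each $Q_i$ has an essential edge. Call segments $A\subseteq Q_1$ and $A'\subseteq Q_2$ \emph{partners} if $H-\{e,f\}$ is balanced for $e\in A$ and $f\in A'$. This does not depend on the choice of $e$ and $f$.

\begin{claim}\label{c:partners}
If $A\subseteq F_0$ and $A'$ are partners, then one of them has no essential edge.
\end{claim}

\begin{proof}
Suppose that $e\in A$ and $f\in A'$ are essential. Switch so that all edges of $H-\{e,f\}$ are positive. For each region $D$, both $D\cup(Q_1-e)$ and $D\cup(Q_2-f)$ are balanced. A switching that makes all edges of $D$ positive therefore treats the vertices of $D\cap Q_1$ alike, and also those of $D\cap Q_2$. If $D$ has a rung, it treats the two sets alike, since the rung is positive. So the switching can be chosen to avoid $Q_1\cup Q_2$.

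Hence $G-\{e,f\}$ is balanced, and $e$ and $f$ are in series in $G$. But $e\in F_0$ and $f\notin F_0$, a contradiction.
\end{proof}

If there is only one rung, then $Q_1$ and $Q_2$ are partners, and Claim~\ref{c:partners} gives $F_0=\emptyset$. So assume that there are at least two rungs.

Now $H$ is bridgeless, and every $2$-edge-cut of $H$ with an edge in $Q_i$ lies within a single segment. If deleting two edges leaves $H$ connected and balanced, then one edge lies in each $Q_i$. It follows that the series class in $H$ of a segment $A\subseteq Q_1$ is either $A$, or $A\cup A'$ for a unique partner $A'$. By Claim~\ref{c:partners},
\[
F_0=F_H+F_1+F_2,
\]
where $F_H$ is a union of series classes of $H$, and $F_i$ is a union of segments of $Q_i$ with no essential edge. The set $F_H$ is good by Lemma~\ref{reduce}(2) applied to $H$. By symmetry, the next claim finishes the proof.

\begin{claim}
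The set $F_1$ is good.
\end{claim}

\begin{proof}
Let $e_1\in Q_1$ be essential. Then $P=Q_1-e_1$ is a path containing $F_1$, and $G_1=G-E(Q_2)-e_1$ is balanced. Write $P[x,y]$ for the subpath between $x$ and $y$. We use the following fact:
\begin{equation}\label{regions}
\text{if $A\subseteq P$ and $\odd(A)$ meets each region evenly, then $A$ is good.}
\end{equation}
Indeed, $A$ extends by edges of regions to a cycle $Y$ of $G_1$. This cycle is positive, and $A=Y\cap(Q_1+Q_2)$.

The \emph{span} of a region meeting $Q_1$ is the smallest subpath of $P$ containing all its vertices on $Q_1$. An edge of $P$ in no span is a bridge of $G_1$ separating the ends of $e_1$, and is therefore essential. So the spans cover $F_1$. Take a minimal family of spans $I_1,\dots,I_s$ covering $F_1$, ordered along $P$. By minimality, $I_i$ and $I_j$ are vertex-disjoint when $|i-j|\ge2$.

Let $D_i$ be the region with span $I_i$, and let $x_i$ be the first vertex of $I_i$. Let $Y_i$ be the union of $I_i$ and a path in $D_i$ joining its ends. This is a cycle of $G_1$, so it is positive.

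Each $u\in\odd(F_1)$ is the end of a rung $r(u)$. Choose $i(u)$ with $u\in V(I_{i(u)})$, and put
\[
A=\sum_{u\in\odd(F_1)}P[x_{i(u)},u].
\]
We show that $A$ is good. The terms with $u\in V(D_{i(u)})$ have a good sum by \eqref{regions}. Let $U$ be the set of the other vertices $u$ for which $i(u)$ is odd. The set $Q'=Q_1+\sum_{i\text{ odd}}Y_i$ is an unbalanced circuit, obtained from $Q_1$ by replacing each odd-indexed span by a path in its region. It is edge-disjoint from $Q_2$ and contains $x_i$ for every odd $i$.

For $u\in U$, the region containing $u$ is not $D_j$ for any odd $j$, since the odd-indexed spans are disjoint. Hence
\[
\sum_{u\in U}\bigl(P[x_{i(u)},u]+r(u)\bigr)
\]
is edge-disjoint from $Q'\cup Q_2$, and its vertices of odd degree lie on $Q'\cup Q_2$. It is good by Claim~\ref{c:barbell}. The same claim for $Q_1,Q_2$ shows that $\sum_{u\in U}r(u)$ is good. So the terms of $A$ with $u\in U$ have a good sum. Even indices are treated in the same way, and thus $A$ is good.

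The set $F_1+A$ lies in $I_1\cup\dots\cup I_s$, and its vertices of odd degree are among $x_1,\dots,x_s$. It is therefore a sum of paths
\[
P[x_i,x_{i+1}]=I_i+(I_i\cap I_{i+1}),
\]
over a set $S$ of indices for which $I_i$ and $I_{i+1}$ meet. The sum $\sum_{i\in S}I_i$ is good by \eqref{regions}. For $j=0,1,2$, let $S_j$ be the set of $i\in S$ with $i\equiv j\pmod3$. Distinct regions are disjoint, so
\[
\sum_{i\in S_j}(I_i\cap I_{i+1})=\Bigl(\sum_{i\in S_j}Y_i\Bigr)\cap\Bigl(\sum_{i\in S_j}Y_{i+1}\Bigr).
\]
This is an intersection of two positive cycles, and is good. Hence $F_1+A$ is good, and so is $F_1$.
\end{proof}

Thus $F_0$ is good, and $E$ is good by Claim~\ref{c:segments}. So $2\cdot\one$ is realizable, and Lemma~\ref{reduce}(1) gives a signed circuit $k$-cover of $G$. This contradiction proves Theorem~\ref{main}.\qed

\end{document}
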